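\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,enumerate,hyperref}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Esp}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\Rec}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\mathsf d}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\title[General L\'evy processes conditioned on a large height]{L\'evy processes with jumps of both signs conditioned on having a large height process}
\author{Claude}
\date{Autonomous unpublished manuscript}
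\keywords{L\'evy process, height process, Grey's condition, Doob transform, spine decomposition}
\subjclass[2020]{Primary: 60G51; Secondary: 60J80, 60G44, 60G17}

\begin{document}

\begin{abstract}
Richard conditioned spectrally positive L\'evy processes to reach a large height before hitting $0$, under moment assumptions or under Grey's condition. We solve this problem for every real L\'evy process whose opposite is not a subordinator.

We first give a necessary and sufficient condition for the height process to be locally bounded. When $0$ is regular for $[0,\infty)$, it reads $\int^\infty\dif\lambda/(\lambda\kappa(\lambda))<\infty$, where $\kappa$ is the Laplace exponent of the ascending ladder time. Under this condition the conditioned laws converge, in total variation on bounded time intervals, to an honest law defined by an explicit martingale. If it fails, the conditioning is void. If the height is observed at Poissonian times, the same convergence holds with no condition at all. We also obtain a spine decomposition of the limit, which answers a question of Richard on splitting trees.
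\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a real L\'evy process $(X_t,t\geq0)$, whose jumps may have both signs, conditioned to reach a large height before time $T:=\inf\{t\geq0;X_t<0\}$. The height $H_t$ is the size, measured by a local time, of the set of times $s<t$ such that $X$ stays above $X_{s-}$ during $[s,t]$. Our only standing assumption is that \emph{$-X$ is not a subordinator}. We write $\p_x$ for the law of $X$ started at $x$, $\p:=\p_0$, and $(\F_t)$ for the natural filtration.

There are several ways to force a L\'evy process to stay positive. Chaumont and Doney \cite{CD} use the $h$-transform given by the renewal function of the descending ladder heights; the resulting law is defective when $X$ drifts to $-\infty$. Hirano \cite{Hir} obtains honest laws in that case under exponential moment assumptions. Richard \cite{Ric} proposed to study
\begin{equation}\label{limit}
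\lim_{a\to\infty}\p_x\Big(\Theta,\,t<T\ \Big|\ \sup_{s\leq T}H_s\geq a\Big),\qquad\Theta\in\F_t,
\end{equation}
where $H$ is the height process of Le Gall and Le Jan \cite{LL,DL}. He assumes that $X$ has no negative jumps and does not drift to $+\infty$, and he identifies \eqref{limit} as an honest martingale transform of $\p_x$ in two situations. In the first \cite[Thm 2.3]{Ric}, $X$ has finite variation and a finite L\'evy measure satisfying an $x\log x$ or a second moment condition. In the second \cite[Thm 4.3]{Ric}, the Laplace exponent $\psi$ of $X$ satisfies Grey's condition $\int^\infty\dif\lambda/\psi(\lambda)<\infty$.

Without negative jumps, $H$ codes a branching tree, and much is known about this tree conditioned to be high. For Galton--Watson trees, the limit is Kesten's tree \cite{Kes,Gei}, and this does not require Richard's moment conditions. The continuous analogues are due to Lambert \cite{Lam}, Duquesne \cite{Duq} and Abraham and Delmas \cite{AD09}. He \cite{He} covers a large class of conditionings in the critical case. Recently, Abraham and Delmas \cite{AD26} realized the L\'evy tree of given height, under Grey's condition, as a truncation of the limiting tree. All these works rely on the branching property, which is lost when negative jumps are allowed: one such jump may end the exploration of many subtrees at once. The underlying genealogy makes sense for any discrete-time process and is studied by Baccelli and Roy Choudhury \cite{BR}, whose explicit laws concern skip-free walks. We know of no previous treatment of \eqref{limit} for processes with jumps of both signs.

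Our first result, Theorem \ref{thmG}, decides when the conditioning in \eqref{limit} is meaningful. If $0$ is regular for $[0,\infty)$, then $H$ is locally bounded if and only if
$$\int_0^1\exp\Big(-\int_t^1\p(X_s\geq0)\frac{\dif s}{s}\Big)\frac{\dif t}{t}<\infty .$$
In the spectrally positive case this is Grey's condition, and the result is then known \cite[Thm 1.4.3]{DL}. The proof there goes through continuous-state branching processes, which are not available here.

Our main result, Theorem \ref{main}, shows that whenever $H$ is locally bounded, the limit \eqref{limit} exists, uniformly in $\Theta\in\F_t$. It is the transform $\p_x^\star$ of $\p_x$ by the martingale
$$M_t=\ind{\inf_{[0,t]}X\geq0}\int_{[0,X_t]}U(\dif z)\exp\big(\alpha H_t^{X_t-z}\big).$$
Here $U$ is the renewal measure of the descending ladder heights, $\alpha$ is the killing rate of the ascending ladder process, and $H_t^y$ is the part of $H_t$ that would survive a fall of $X$ to level $y$. When $H$ is not locally bounded, the event in \eqref{limit} has probability one. We then ask for a large height at one of the points of an independent Poisson process, and we get the same limit $\p_x^\star$, for all L\'evy processes. In particular, this covers the spectrally positive processes left out in \cite{Ric}.

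Under $\p_x^\star$, the process is a concatenation of independent pieces. It follows that it tends to $+\infty$ almost surely (convergence in probability is shown in \cite{Ric}), and that in the setting of splitting trees it is the left contour of the conditioned tree. The latter was left open in \cite[Rem. 3.3]{Ric}.

Three classical ideas enter the proof of Theorem \ref{main}. One is the splitting of a path at its extremum \cite{GP}, used for spectrally positive height processes in \cite[Ch. 1]{DL}. Another is the construction by time-reversed excursions of Tanaka \cite{Tan} and Doney \cite{Don}. The third is Geiger's decomposition along the first line of descent that reaches a given generation \cite{Gei}; see also \cite{AD09,AD26}. The point is that this last decomposition does not need the branching property.

Section \ref{secH} defines the height process and proves the boundedness criterion. Section \ref{secC} contains the main theorem, its proof, and properties of the conditioned process.

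\section{The height process of a general L\'evy process}\label{secH}

\subsection{Definitions and statement of result}
Let $\Pi$ be the L\'evy measure of $X$. We set
$$S_t:=\sup_{[0,t]}X,\qquad I_{s,t}:=\inf_{[s,t]}X,\qquad I_t:=I_{0,t},\qquad\Rec:=\{t>0;X_t=S_t\},$$
with the convention $X_{0-}=X_0$. We use the excursion theory of $S-X$ as presented in \cite[Ch. IV and VI]{Ber}. There are two cases.
\begin{itemize}
\item \emph{Regular case}: $0$ is regular for $[0,\infty)$. (This includes driftless compound Poisson processes.) Then $L$ denotes a continuous local time at $0$ of $S-X$, and $n$ the associated excursion measure of $X-S$. The constant $\dd\geq0$ is defined by $\mathrm{Leb}(\Rec\cap[0,t])=\dd L_t$. We set $\HH:=[0,\infty)$.
\item \emph{Discrete case}: $0$ is irregular for $[0,\infty)$, so that $\Rec$ is locally finite. Then $L_t:=\#(\Rec\cap(0,t])$, and $n$ is the law under $\p$ of $X$ killed at $\inf\Rec$. We set $\dd:=0$ and $\HH:=\Nat=\{0,1,\dots\}$.
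\end{itemize}
On $\HH$, $\dif l$ stands for Lebesgue or counting measure accordingly. The duration of a path is denoted by $\zeta$. For $l\in\HH$, let $\sigma_l:=\inf\{t\geq0;L_t\geq l\}$, and define $\alpha\in[0,\infty)$ and $\kappa$ by
$$\p(\sigma_l<\infty)=e^{-\alpha l},\qquad\Esp\big[e^{-\lambda\sigma_l}\big]=e^{-l\kappa(\lambda)},\quad\lambda>0 .$$
We have $\alpha>0$ if and only if $X$ drifts to $-\infty$.

It is convenient to read $L$ directly on the set $\Rec$. We define the \emph{size} $|F|$ of a bounded Borel set $F\subset\R$ as follows. In the discrete case, $|F|:=\#F$. If $\dd>0$, $|F|:=\mathrm{Leb}(F)/\dd$. In the remaining case $n$ is infinite, and
$$|F|:=\liminf_{k\to\infty}\frac{N_k(F)}{n(\zeta>1/k)},$$
where $N_k(F)$ is the number of bounded components of $\R\setminus\overline F$ longer than $1/k$. We call $F$ \emph{tame} if $J\mapsto|F\cap J|$, defined on intervals, extends to a finite measure, and if the corresponding lower limits, when there are any, are limits. Almost surely, $|\Rec\cap J|=\int_J\dif L$ and $\Rec\cap J$ is tame for all bounded intervals $J$. In the third case, this is the strong law of large numbers for the Poisson process of excursions.

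The size is invariant under translations and reflections. If $F_1$ lies strictly to the left of $F_2$, then $N_k(F_1\cup F_2)-N_k(F_1)-N_k(F_2)\in\{0,1\}$. Hence, in all cases,
\begin{equation}\label{add}
|F_1\cup F_2|\geq|F_1|+|F_2|,\quad\text{with equality if $F_1$ is tame.}
\end{equation}

\begin{defi}
For $t\geq0$ and $y\in\R$, the set of ancestors of $t$, the height at time $t$ and its part below level $y$ are
$$\A_t:=\{s\in[0,t);X_{s-}\leq I_{s,t}\},\qquad H_t:=|\A_t|,\qquad H_t^y:=|\{s\in\A_t;X_{s-}\leq y\}|.$$
\end{defi}

The record times in $(0,t]$ of the reversed path $(X_t-X_{(t-r)-},r\leq t)$ are the $t-s$, $s\in\A_t$. By the duality lemma \cite[Lemma II.2]{Ber}, this path is distributed as $X$ under $\p$. So for each fixed $t$, the set $\A_t$ is a.s. tame, $H_t$ is a.s. finite, and
\begin{equation}\label{dual}
|\A_t\cap[t-u,t-\delta)|\overset{(d)}=L_u-L_\delta,\qquad0\leq\delta\leq u\leq t .
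\end{equation}
In the spectrally positive case, $H$ is thus a version of the usual height process. We will only use it through Lebesgue integrals in time, so the choice of a measurable version does not matter.

For $s\leq t$, we have $\A_t\cap[0,s)=\{r\in\A_s;X_{r-}\leq I_{s,t}\}$. This is an initial segment of $\A_s$, because $r\mapsto X_{r-}$ is non-decreasing on $\A_s$. Together with \eqref{add}, this has two consequences. First,
\begin{equation}\label{mono}
|\A_t\cap[u,u')|\leq|\A_s\cap[u,u')|,\qquad u\leq u'\leq s\leq t .
\end{equation}
Second, for fixed $t$, if $H'$ and $I'$ denote the height and infimum processes of $X_{t+\cdot}-X_t$, then a.s.
\begin{equation}\label{markov}
H_{t+u}=H_t^{X_t+I'_u}+H'_u\qquad\text{for all }u\geq0 .
\end{equation}

The following condition replaces that of Grey:
\begin{equation}\label{G}\tag{G}
\int_1^\infty\frac{\dif\lambda}{\lambda\kappa(\lambda)}<\infty\ \text{ in the regular case},\qquad\Pi((0,\infty))<\infty\ \text{ in the discrete case}.
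\end{equation}

\begin{thm}\label{thmG}
If \eqref{G} holds, then a.s. $H$ is essentially bounded on every bounded interval. Otherwise, a.s. $H$ is essentially unbounded on every non-empty open interval.
\end{thm}

\begin{rem}
Consider the regular case. By Fristedt's formula \cite[Cor. VI.10]{Ber},
$$\log\frac{\kappa(\lambda)}{\kappa(1)}=\int_0^\infty(e^{-s}-e^{-\lambda s})\,\p(X_s\geq0)\frac{\dif s}s ,$$
which differs from $\int_{1/\lambda}^1\p(X_s\geq0)\,\dif s/s$ by a bounded quantity. This gives the form of \eqref{G} stated in the introduction. It holds for instance for all symmetric and all strictly stable processes satisfying our standing assumption. In the spectrally positive case of \cite{DL}, $\kappa(\lambda)=\lambda/\psi^{-1}(\lambda)$, and the integral in \eqref{G} equals $\int_0^\infty\dif\lambda/(1\vee\psi(\lambda))$.
\end{rem}

\subsection{Proof of Theorem \ref{thmG}}
We start with a lemma which selects scales where ancestors accumulate with not too small a probability.

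\begin{lem}\label{scales}
In the regular case, suppose that \eqref{G} fails. There exist $\lambda_k\geq2$ and $a_k>0$ such that $\lambda_{k+1}\geq\lambda_k^8$, $\sum_ka_k=\infty$ and, with $u_k:=\lambda_k^{-3/4}$ and $\delta_k:=\lambda_k^{-2}$,
$$\p(L_{u_k}-L_{\delta_k}>a_k)\geq\tfrac12\lambda_k^{-1/4}\qquad\text{for all large }k.$$
\end{lem}

\begin{proof}
The function $\kappa$ is smooth and strictly increasing, and it is unbounded since $\sigma_1>0$ a.s. For large $j$, let $p_j:=\kappa^{-1}(2^j)\geq2$. The integral of $1/(\lambda\kappa(\lambda))$ over $[p_j,p_{j+1}]$ is at most $2^{-j}\log p_{j+1}$, so $\sum_j2^{-j}\log p_j=\infty$. For large $j$,
$$\int_{p_j}^{p_{j+1}}\frac{\kappa'(\lambda)}{\kappa(\lambda)}\dif\lambda=\log2>\int_{p_j}^\infty\lambda^{-9/8}\dif\lambda .$$
Hence there is $r_j\in[p_j,p_{j+1}]$ with $r_j\kappa'(r_j)/\kappa(r_j)\geq r_j^{-1/8}$. Take $j_0$ large, and set
$$j_{k+1}:=\min\{j;r_j\geq r_{j_k}^8\},\qquad\lambda_k:=r_{j_k},\qquad a_k:=\frac{\log\lambda_k}{8\kappa(\lambda_k)} .$$
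Since $\kappa(\lambda_k)\leq2^{j_k+1}$,
$$\sum_{j_k\leq j<j_{k+1}}2^{-j}\log p_j\leq16\cdot2^{-j_k}\log\lambda_k\leq256\,a_k ,$$
and therefore $\sum_ka_k=\infty$.

Now fix $\lambda=\lambda_k$. Let $\ee,\ee'$ be exponential variables with rate $\lambda$, independent of each other and of $X$, and set $Z:=L_{\ee+\ee'}-L_\ee$. Apply the strong Markov property at $D:=\inf(\Rec\cap(\ee,\infty))$. By the lack of memory of $\ee'$, we get
$$\p(Z>c)=\p(D<\ee+\ee')\,e^{-c\kappa(\lambda)},\qquad c\geq0 .$$
On the other hand,
$$\Esp[Z]=\int_0^\infty\p(\ee\leq\sigma_l<\ee+\ee')\,\dif l=\int_0^\infty\Esp\big[\lambda\sigma_le^{-\lambda\sigma_l};\sigma_l<\infty\big]\dif l=\frac{\lambda\kappa'(\lambda)}{\kappa(\lambda)^2}.$$
Thus $\p(D<\ee+\ee')=\lambda\kappa'(\lambda)/\kappa(\lambda)\geq\lambda^{-1/8}$, and $\p(Z>a_k)\geq\lambda^{-1/4}$. Finally, $Z\leq L_{u_k}-L_{\delta_k}$ unless $\ee<\delta_k$ or $\ee+\ee'>u_k$. This exception has probability at most $\lambda^{-1}+2\exp(-\lambda^{1/4}/2)$.
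\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}]
\emph{Step 1: discrete case.} Suppose that $\Pi((0,\infty))<\infty$, and let $X'$ be $X$ with its positive jumps removed. Then $0$ is irregular for $[0,\infty)$ for $X'$ as well. A L\'evy process without positive jumps enters $(0,\infty)$ immediately unless it is non-increasing \cite[Thm VII.1]{Ber}. So $X'$ is strictly decreasing. Every ancestor is then the time of a positive jump, and $H$ is locally bounded.

Suppose that $\Pi((0,\infty))=\infty$. Every open interval contains the time $s$ of a positive jump, and $s\in\A_t$ for all $t$ in some interval $(s,s+\varepsilon)$. Iterating inside this interval, we find for each $N$ a subinterval on which $H\geq N$.

\medskip
\emph{Step 2: regular case under \eqref{G}.} Let $t_k:=2^{-2^k}$, so that $t_{k+1}=t_k^2$, and let $c_k:=3\log(1/t_k)/\kappa(1/t_k)$. As $\kappa$ increases,
$$\sum_{k\geq1}c_k\leq6\sum_{k\geq1}\int_{1/t_{k-1}}^{1/t_k}\frac{\dif\lambda}{\lambda\kappa(\lambda)}<\infty .$$
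Fix an integer $N$ and set
$$Z_k:=\max\big\{|\A_s\cap[s-t_k,s)|;\ s\in t_{k+1}\Nat\cap(0,N]\big\}.$$
By Markov's inequality, $\p(L_{t_k}\geq c_k)=\p(\sigma_{c_k}\leq t_k)\leq e^{1-c_k\kappa(1/t_k)}=e\,t_k^3$. With \eqref{dual}, this gives $\p(Z_k\geq c_k)\leq eNt_k$. By the Borel--Cantelli lemma, $\sum_kZ_k<\infty$ a.s.

Let $t\leq N$ be such that $\A_t$ is tame. By Fubini's theorem, a.s. this holds for almost every $t$. Let $s_k$ be the largest multiple of $t_k$ not exceeding $t$. Then $s_k\leq s_{k+1}<s_k+t_k$ and $s_k\to t$, so \eqref{mono} yields
$$H_t=|\A_t\cap[0,s_0)|+\sum_{k\geq0}|\A_t\cap[s_k,s_{k+1})|\leq\max_{s\in t_0\Nat\cap[0,N]}H_s+\sum_{k\geq0}Z_k .$$
The right-hand side is a.s. finite and does not depend on $t$.

\medskip
\emph{Step 3: regular case when \eqref{G} fails.} We use the notation of Lemma \ref{scales}. A \emph{$k$-block} is an interval $[s-u_k,s]$ with $s$ a positive multiple of $u_k$. It is \emph{good} if $|\A_s\cap[s-u_k,s-\delta_k)|>a_k$. This event depends only on the increments of $X$ in the block. Hence, for large $k$, the $k$-blocks are good independently, each with probability at least $\frac12\lambda_k^{-1/4}$ by \eqref{dual}.

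The interval $[0,\lambda_k^{1/4}]$ contains at most $\lambda_k$ blocks, and an interval of length $\lambda_k^{-1/4}$ contains at least $\lambda_k^{1/2}-2$ consecutive blocks. So the probability that some subinterval of $[0,\lambda_k^{1/4}]$ of length $\lambda_k^{-1/4}$ contains no good $k$-block is at most
$$\lambda_k\exp\Big(-\tfrac12\lambda_k^{-1/4}\big(\lambda_k^{1/2}-2\big)\Big).$$
This is summable, so a.s. such a subinterval exists for only finitely many $k$.

Let $J$ be a non-empty open interval. For $K$ large enough, it contains a good $K$-block $B_K$. Given a good $k$-block $B_k$, let $J_k$ be its final subinterval of length $\delta_k$. Since $\delta_k\geq\lambda_{k+1}^{-1/4}$, $J_k$ contains a good $(k+1)$-block $B_{k+1}$, and we continue. If $t\in J_N$, then for $K\leq k\leq N$ we have $t\in J_k$, whence $|\A_t\cap(B_k\setminus J_k)|>a_k$ by \eqref{mono}. The intervals $B_k\setminus J_k$ are disjoint, so \eqref{add} gives $H_t\geq a_K+\dots+a_N$ for all $t\in J_N$. We conclude by letting $N\to\infty$.
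\end{proof}

\section{Conditioning on a large height}\label{secC}

\subsection{Definitions and main result}
Define a measure $U$ on $[0,\infty)$ and a function $h$ by
$$\int f\,\dif U:=\dd f(0)+n\Big(\int_0^\zeta f(-\epsilon_s)\,\dif s\Big),\qquad h(x):=U([0,x]),$$
where $\epsilon$ is the generic excursion. It is classical that $U$ is a multiple of the renewal measure of the descending ladder heights, but the proofs only use the definition.

Let us check that $h$ is finite. As $-X$ is not a subordinator, there is $t_0$ with $c:=\p(S_{t_0}>x)>0$. From any point of $[-x,0)$, an excursion ends within time $t_0$ with probability at least $c$. The strong Markov property then gives $h(x)\leq\dd+n(\zeta\wedge1)+n(\zeta>1)\,t_0/c<\infty$. We will see below that $h(x)>0$ for $x>0$. We set
\begin{equation}\label{defM}
M_t:=\ind{I_t\geq0}\int_{[0,X_t]}U(\dif z)\exp\big(\alpha H_t^{X_t-z}\big).
\end{equation}

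We now introduce the conditioning events. For $a\in\HH$, let
$$A_a(t):=\int_0^{t\wedge T}\ind{H_s\geq a}\,\dif s,\qquad E_a^\infty:=\{A_a(\infty)>0\}.$$
For $0<q<\infty$, let $E_a^q$ be the event that an independent Poisson process with rate $q$ has a point $s<T$ such that $H_s\geq a$. With the convention $\infty\cdot0=0$, for all $q\in(0,\infty]$,
$$\p_x(E_a^q\mid X)=1-e^{-qA_a(\infty)} .$$

\begin{thm}\label{main}
Let $X$ be a real L\'evy process such that $-X$ is not a subordinator, and let $x>0$.
\begin{enumerate}[(i)]
\item Under $\p_x$, $M$ is a martingale with mean $h(x)$. There is a probability $\p_x^\star$ on the Skorokhod space such that $\p_x^\star(T=\infty)=1$ and
$$\p_x^\star(\Theta)=\frac1{h(x)}\Esp_x[M_t\mathbf 1_\Theta],\qquad t\geq0,\ \Theta\in\F_t .$$
\item Suppose that $0<q<\infty$, or that $q=\infty$ and \eqref{G} holds. Then for every $t\geq0$, as $a\to\infty$ in $\HH$,
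$$D_a^q(t):=\sup_{\Theta\in\F_t}\big|\p_x(\Theta\mid E_a^q)-\p_x^\star(\Theta)\big|\longrightarrow0 .$$
Moreover, for $y>0$,
$$\frac{\p_y(E_a^q)}{\p_x(E_a^q)}\longrightarrow\frac{h(y)}{h(x)},\qquad\frac{\p_x(E_{a+1}^q)}{\p_x(E_a^q)}\longrightarrow e^{-\alpha}.$$
\item If \eqref{G} fails, then $\p_x(E_a^\infty)=1$ for all $a\in\HH$.
\end{enumerate}
\end{thm}

\begin{rem}
This statement contains Theorems 2.3 and 4.3 of \cite{Ric}. In the two situations where a limit is found there, \eqref{G} holds. The usual version of $H$ is then either a right-continuous step function, or a continuous function whose maximum on $[0,T]$ has no atom. So $E_a^\infty=\{\sup_{s\leq T}H_s\geq a\}$ a.s. With the normalizations of \cite{Ric}, $U$ is Lebesgue measure, and its image on $[0,X_t]$ under $y\mapsto H_t^y$ is the exploration measure $\rho_t$. Thus, before time $T$, $M_t=\int\rho_t(\dif z)e^{\alpha z}$. Here $\alpha=\psi'(0)$ under Grey's condition, and $e^{-\alpha}=\int r\,\Pi(\dif r)$ for a finite L\'evy measure and drift $-1$. Inserting $\{t<T\}$ as in \eqref{limit} does not change the limit, since $\p_x^\star(T=\infty)=1$.
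\end{rem}

\begin{rem}
If $X$ does not drift to $-\infty$, then $M_t=h(X_t)\ind{I_t\geq0}$ and we find the conditioned process of \cite{CD}. At the other end from \cite{Ric}, let $X$ be spectrally negative with scale function $W$ and drift to $-\infty$. With $L=S$, we have $H_t=X_t-I_t$, $H_t^y=(y-I_t)^+$ for $y\leq X_t$, and $h(x)=W(x)-\alpha\int_0^xW(y)\,\dif y$. We are then conditioning on a large rise above the infimum, and
$$M_t=\ind{I_t\geq0}\Big(W(X_t)-\alpha\int_{X_t-I_t}^{X_t}W(y)\,\dif y\Big)$$
is a martingale of the type introduced by Kennedy \cite{Ken}.
\end{rem}

\subsection{Decomposition along the ancestral line}
A \emph{piece} is a c\`adl\`ag function $w$ on an interval $[0,\zeta]$, $0\leq\zeta<\infty$, with the convention $w(0-)=0$; it may jump at time $0$. Let $\mathbf 0$ be the null piece of duration $0$, and let $X^{[t]}:=(X_s-X_0,s\leq t)$. The \emph{reversal} of $w$ is
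$$\check w(s):=w(\zeta)-w((\zeta-s)-),\qquad0\leq s\leq\zeta .$$
The \emph{concatenation} $w\oplus w'$ equals $w$ on $[0,\zeta)$, and $w(\zeta)+w'(\cdot-\zeta)$ on $[\zeta,\zeta+\zeta']$. The reversal of $w\oplus w'$ is $\check w'\oplus\check w$. For two measures on pieces, $\oplus$ denotes the image of their product under concatenation. Ancestors and heights are defined for pieces as they are for $X$, and $A_a(w):=\int_0^\zeta\ind{H_s(w)\geq a}\dif s$.

Define a measure $\mu$ on pieces by
$$\mu(F):=\dd F(\mathbf 0)+n\Big(\int_0^\zeta F\big(\epsilon|_{[0,s]}\big)\dif s\Big),$$
and let $\nu$ be its image under reversal. The image of $\nu$ under $w\mapsto-w(\zeta)$ is $U$. For $l\in\HH$, let $\pi_l$ be the law of the reversal of $X^{[\sigma_l]}$ under $\p(\cdot\mid\sigma_l<\infty)$. The strong Markov property at $\sigma_{l'}$ gives
\begin{equation}\label{semigroup}
\pi_{l+l'}=\pi_l\oplus\pi_{l'},\qquad l,l'\in\HH .
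\end{equation}

\begin{lem}\label{spine}
\begin{enumerate}[(i)]
\item For every measurable $F\geq0$,
$$\Esp\int_0^\infty F(X^{[t]})\,\dif t=\int_\HH e^{-\alpha l}\,(\nu\oplus\pi_l)(F)\,\dif l .$$
\item For $\nu\otimes\pi_l$-almost every $(w,w')$, the infimum of $w\oplus w'$ is the final value of $w$, and the set of ancestors of its final time is tame and has size $l$.
\item Let $b,l\in\HH$. For $(\nu\oplus\pi_b)\otimes\pi_l$-almost every $(w,w')$, with durations $\zeta$ and $\zeta'$,
$$H_{\zeta+s}(w\oplus w')=b+H_s(w'),\qquad0<s\leq\zeta' .$$
\end{enumerate}
\end{lem}

\begin{proof}
In the regular case, $\sigma_l$ is the strictly increasing limit of the stopping times $\sigma_{l'}$ as $l'\uparrow l$. By quasi-left-continuity, $X$ is a.s. continuous at $\sigma_l$ for each fixed $l$.

(i) We split the time axis into $\Rec$ and the excursion intervals. The compensation formula for excursions and the identity $\mathbf 1_\Rec(t)\,\dif t=\dd\,\dif L_t$ give
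$$\Esp\int_0^\infty F(X^{[t]})\,\dif t=\int_\HH\dif l\ \Esp\Big[\int\mu(\dif w)\,F\big(X^{[\sigma_l]}\oplus w\big);\sigma_l<\infty\Big].$$
In the discrete case, the same formula follows from the strong Markov property at the times $\sigma_l$. By duality, the left-hand side is unchanged if $F$ is composed with the reversal. This proves (i).

(ii) and (iii). An excursion is negative on $(0,\zeta)$. So, under $\nu$, a piece ends at its infimum and its final time has no ancestor. The piece $X^{[\sigma_l]}$ ends at its supremum. So, under $\pi_l$, a piece is non-negative, and the ancestors of its final time form a reflected copy of $\Rec\cap(0,\sigma_l]$, which is tame and has size $l$.

Now take $(w,w')$ as in (ii) or (iii). In the discrete case, $w$ does not jump at its final time $\zeta$. In the regular case, $w'(0)=0$. Since $w'\geq0$, in both cases
$$\inf_{[r,\zeta+s]}(w\oplus w')=\inf_{[r,\zeta]}w,\qquad r<\zeta,\ 0\leq s\leq\zeta' .$$
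It follows that $\A_{\zeta+s}(w\oplus w')=\A_\zeta(w)\cup(\zeta+\A_s(w'))$. The only possible exception is the point $\zeta$ in the regular case, where one point does not affect sizes. This gives (ii), and then (iii) by \eqref{add}.
\end{proof}

In particular, for measurable $f,g\geq0$,
\begin{equation}\label{joint}
\Esp\int_0^\infty f(-I_t)\,g(H_t)\,\dif t=\int f\,\dif U\int_\HH e^{-\alpha l}g(l)\,\dif l .
\end{equation}
Taking $f=\mathbf 1_{[0,x]}$ and $g=1$ shows that $h(x)>0$ for $x>0$. We may therefore define the probabilities
$$\nu_x:=\frac{\nu(\,\cdot\,;w(\zeta)\geq-x)}{h(x)},\qquad\Q_x^l:=\nu_x\oplus\pi_l .$$
The sets $\{t;I_t\geq0\}$ and $[0,T)$ differ by at most one point. So Lemma \ref{spine} gives
\begin{equation}\label{m21}
\Esp_x\int_0^TF(X^{[t]})\,g(H_t)\,\dif t=h(x)\int_\HH e^{-\alpha l}g(l)\,\Q_x^l(F)\,\dif l .
\end{equation}

Finally, under a probability $\Q_x$, let $\xi_0,\xi_1,\dots$ be independent pieces, where $\xi_0$ has law $\nu_x$ and the others have law $\pi_1$. We set
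\begin{equation}\label{concat}
X:=x+(\xi_0\oplus\xi_1\oplus\xi_2\oplus\cdots).
\end{equation}
For $b\in\Nat$, let $\gamma_b$ be the duration of $\xi_0\oplus\dots\oplus\xi_b$. By \eqref{semigroup}, this piece has law $\Q_x^b$. We have $\gamma_b\to\infty$ and $T=\infty$, $\Q_x$-a.s.

\subsection{Proof of Theorem \ref{main}}
Point (iii) follows from Theorem \ref{thmG}, because $T>0$ a.s. For the rest, we fix $t\geq0$ and $\Theta\in\F_t$. The starting point being $x$, we also regard $\Theta$ as a property of pieces of duration larger than $t$.

\medskip
\emph{Step 1: the martingale.} For $k\in\Nat$, let $g_k(l):=e^{\alpha l}\ind{k\leq l<k+1}$ and
$$J_k:=\Esp_x\Big[\mathbf 1_\Theta\int_t^\infty\ind{I_s\geq0}\,g_k(H_s)\,\dif s\Big].$$
We compute the limit of $J_k$ in two ways. By \eqref{m21},
$$J_k=h(x)\int_{\HH\cap[k,k+1)}\Q_x^l(\Theta,\zeta>t)\,\dif l .$$
For $l\geq k$, we have $\Q_x^l=\Q_x^k\oplus\pi_{l-k}$, so the integrand differs from $\Q_x(\Theta)$ by at most $\Q_x(\gamma_k\leq t)$. As $\HH\cap[k,k+1)$ has measure $1$, we get $J_k\to h(x)\Q_x(\Theta)$.

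Next, we apply the Markov property at time $t$, together with \eqref{markov} and \eqref{joint}:
$$J_k=\Esp_x\Big[\mathbf 1_\Theta\ind{I_t\geq0}\int_{[0,X_t]}U(\dif z)\int_\HH e^{-\alpha l}g_k\big(l+H_t^{X_t-z}\big)\,\dif l\Big].$$
For $\eta\in\HH$, the integral $\int_\HH e^{-\alpha l}g_k(l+\eta)\,\dif l$ is $e^{\alpha\eta}$ times the measure of $\HH\cap[k,k+1)\cap[\eta,\infty)$. It increases to $e^{\alpha\eta}$ as $k\to\infty$. By monotone convergence, $J_k\to\Esp_x[M_t\mathbf 1_\Theta]$. Hence
\begin{equation}\label{ident}
\Esp_x[M_t\mathbf 1_\Theta]=h(x)\,\Q_x(\Theta),\qquad t\geq0,\ \Theta\in\F_t .
\end{equation}
This proves (i), with $\p_x^\star$ the law of the process \eqref{concat}.

\medskip
\emph{Step 2: an exact formula.} Let $0<q<\infty$. Decomposing according to the first Poisson point at which $H\geq a$ amounts to writing
$$1-e^{-qA_a(\infty)}=\int_0^Tq\ind{H_s\geq a}e^{-qA_a(s)}\,\dif s .$$
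Thus \eqref{m21} gives
\begin{equation}\label{first}
\p_x(E_a^q)=h(x)\,q\int_{\HH\cap[a,\infty)}e^{-\alpha l}\,\Q_x^l\big[e^{-qA_a(w)}\big]\,\dif l .
\end{equation}
Let $b\leq a$ be a non-negative integer. For $l\geq a$, a piece with law $\Q_x^l$ can be written $w\oplus w'$, with $w$ and $w'$ independent and of laws $\Q_x^b$ and $\pi_{l-b}$. By Lemma \ref{spine}(iii),
$$A_a(w\oplus w')=A_a(w)+A_{a-b}(w').$$
So the integrand in \eqref{first} factorizes. If we set
$$v_q(c):=q\int_{\HH\cap[c,\infty)}e^{-\alpha l}\,\pi_l\big[e^{-qA_c(w)}\big]\,\dif l>0,\qquad c\in\HH,$$
we obtain
\begin{equation}\label{exact}
\p_x(E_a^q)=h(x)\,e^{-\alpha b}\,v_q(a-b)\,\Q_x\big[e^{-qA_a(\gamma_b)}\big].
\end{equation}
In particular, $\p_x(E_a^q)>0$ and $v_q$ is finite.

We repeat this computation on $\Theta$. We keep only the times $s>t$, and then only the pairs $(w,w')$ in which $w$ lasts more than $t$, so that $\Theta$ depends on $w$ alone. This gives
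$$\p_x(\Theta\cap E_a^q)\geq h(x)\,e^{-\alpha b}\,v_q(a-b)\,\Q_x\big[e^{-qA_a(\gamma_b)};\Theta,\gamma_b>t\big].$$
Dividing by \eqref{exact}, whose last factor is at most $1$, we get
$$\p_x(\Theta\mid E_a^q)\geq\Q_x\big[e^{-qA_a(\gamma_b)};\Theta,\gamma_b>t\big].$$
Letting $q\to\infty$ shows that this inequality also holds for $q=\infty$. We apply it to $\Theta$ and to $\Theta^c$, and use \eqref{ident}. For all $q\in(0,\infty]$ and all integers $b\leq a$, we find
\begin{equation}\label{bound}
D_a^q(t)\leq\Q_x(\gamma_b\leq t)+\Q_x\big[1-e^{-qA_a(\gamma_b)}\big].
\end{equation}

\medskip
\emph{Step 3: passage to the limit.} By \eqref{ident}, the law of $X$ under $\Q_x$ is absolutely continuous with respect to $\p_x$ on each $\F_t$. So $\Q_x$-a.s., $H_s$ is finite for almost every $s$, and $A_a(\gamma_b)\to0$ as $a\to\infty$ with $b$ fixed. If \eqref{G} holds, Theorem \ref{thmG} shows in the same way that $\Q_x$-a.s., $A_a(\gamma_b)=0$ for all large $a$. Under either hypothesis of (ii), we deduce that for fixed $b$,
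\begin{equation}\label{toone}
\Q_x\big[e^{-qA_a(\gamma_b)}\big]\underset{a\to\infty}\longrightarrow1 .
\end{equation}
Letting $a\to\infty$ and then $b\to\infty$ in \eqref{bound} proves that $D_a^q(t)\to0$.

It remains to prove the ratio limits. Formula \eqref{exact} with $b=0$ shows that $v_q(a)$ is non-decreasing in $q$. Its limit $v_\infty(a)$ is at most $1/\big(h(x)\Q_x(A_a(\gamma_0)=0)\big)$, which is finite for large $a$ under \eqref{G}. In that case, \eqref{exact} extends to $q=\infty$ as soon as $a-b$ is large. Now \eqref{exact} and \eqref{toone}, with $b=0$ and $b=1$, give
\begin{equation}\label{equiv}
\p_x(E_a^q)\sim h(x)v_q(a),\qquad\p_x(E_{a+1}^q)\sim h(x)e^{-\alpha}v_q(a).
\end{equation}
Since $v_q$ does not depend on $x$, this completes the proof.\hfill$\square$

\subsection{Properties of the conditioned process}
The first corollary records the spine decomposition found in Step 1. When $\alpha=0$, it is the construction of \cite{Tan,Don}. When $\alpha>0$, it is that construction applied to the finite excursions only.

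\begin{cor}\label{corspine}
The process \eqref{concat} has law $\p_x^\star$. In particular, $X_t\to+\infty$ $\p_x^\star$-almost surely, and
$$\p_x^\star\Big(\inf_{t\geq0}X_t\geq y\Big)=\frac{h(x-y)}{h(x)},\qquad0\leq y\leq x .$$
\end{cor}

\begin{proof}
The first claim is \eqref{ident}. For $i\geq1$, the pieces $\xi_i$ are non-negative and their final values are i.i.d. These values are not a.s. zero, since otherwise $S$ would be constant and $-X$ would be a subordinator. After time $\gamma_b$, the process stays above $x$ plus the sum of the final values of $\xi_0,\dots,\xi_b$, and this sum tends to $+\infty$. Lastly, the overall infimum is $x$ plus the final value of $\xi_0$, whose opposite has law $U(\cdot\cap[0,x])/h(x)$.
\end{proof}

We now specialize to the contour process of a splitting tree.

\begin{cor}
Suppose that $X_t+t$ is a compound Poisson process with positive jumps and that $m:=\int r\,\Pi(\dif r)\leq1$. Let $Y_0:=x$, let $(Y_k)_{k\geq1}$ have law $r\,\Pi(\dif r)/m$, and let $(V_k)_{k\geq0}$ be uniform on $(0,1)$, all these variables being independent. Under $\p_x^\star$, $X$ goes through successive stages $k=0,1,\dots$, which are independent. Stage $k$ begins with a jump of size $Y_k$ (for $k=0$, with the starting value $x$). The process then evolves as under $\p$ until it has decreased by $V_kY_k$.
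\end{cor}

\begin{proof}
We are in the discrete case. Almost surely, for almost every $t$, $H_t=0$ if and only if $X_t=I_t$. Moreover $\ind{X_t=I_t}\dif t=-\dif I_t$. Restricting Lemma \ref{spine}(i) to pieces of final height $0$ therefore gives
$$\nu=\int_0^\infty\p\big(X^{[T_{-z}]}\in\cdot\big)\,\dif z,$$
where $T_{-z}$ is the hitting time of $-z$, which is a.s. finite. So $U$ is Lebesgue measure and $\nu_x$ is the law of stage $0$.

By the compensation formula for the jumps, on $\{\sigma_1<\infty\}$ the piece $X^{[\sigma_1]}$ is distributed as a piece $w$ ended by a jump $r$, under the measure $\mu(\dif w)\Pi(\dif r)\ind{r\geq-w(\zeta)}$. After reversal, $e^{-\alpha}\pi_1$ describes a jump $r$ followed by a copy of $X^{[T_{-z}]}$, under the measure $\Pi(\dif r)\ind{0<z<r}\dif z$. This measure has mass $m$. Once it is normalized, $r$ is size-biased and $z/r$ is an independent uniform variable. We conclude with Corollary \ref{corspine}.
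\end{proof}

This is the description of the left contour process of the conditioned splitting tree in \cite[Thm 3.1 and Cor. 3.2]{Ric}, with the first lifetime on the spine set equal to $x$. The question in \cite[Rem. 3.3]{Ric} thus has a positive answer.

The bound \eqref{bound} also allows $t$ to grow with $a$. Our last result gives the exact threshold when $\p_x(E_a^q)$ decays at a purely exponential rate. With $q=\infty$, this assumption holds for instance in the subcritical case of \cite[Thm 2.3]{Ric}, as shown in the proof of that theorem.

\begin{prop}
Let $q$ be as in Theorem \ref{main}(ii). Suppose that $\alpha>0$ and that $e^{\alpha a}\p_x(E_a^q)$ has a limit in $(0,\infty)$. Set $c_*:=\kappa'(0+)\in(0,\infty]$. Then, as $a\to\infty$, $D_a^q(ca)\to0$ if $c<c_*$, and $D_a^q(ca)\to1$ if $c>c_*$.
\end{prop}

\begin{proof}
The mean duration under $\pi_1$ is $c_*$, so $\gamma_b/b\to c_*$, $\Q_x$-a.s. If $c<c_*$, choose $\theta\in(c/c_*,1)$ and $b:=\lfloor\theta a\rfloor$. Then $\Q_x(\gamma_b\leq ca)\to0$. By \eqref{exact} and \eqref{equiv},
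$$\Q_x\big[e^{-qA_a(\gamma_b)}\big]\sim\frac{e^{\alpha a}\,\p_x(E_a^q)}{e^{\alpha(a-b)}\,\p_x(E_{a-b}^q)}\longrightarrow1 ,$$
and \eqref{bound} gives the first claim.

If $c>c_*$, fix $k\in\Nat$ and let $\Theta_a:=\{A_{a+k}(ca)\geq1\}\in\F_{ca}$. By Lemma \ref{spine}(iii), $H_s\geq b$ for $s>\gamma_b$ under $\Q_x$. Hence $\p_x^\star(\Theta_a)\to1$. On the other hand, $(1-e^{-q})\,\p_x(\Theta_a)\leq\p_x(E_{a+k}^q)$, so that
$$\limsup_{a\to\infty}\p_x(\Theta_a\mid E_a^q)\leq\frac{e^{-\alpha k}}{1-e^{-q}} .$$
Since $k$ is arbitrary, the second claim follows.
\end{proof}

\end{document}
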